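\documentclass[a4paper]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\FG}{{\mathbf{G}}}\newcommand{\FH}{{\mathbf{H}}}
\newcommand{\FL}{{\mathbf{L}}}\newcommand{\FN}{{\mathbf{N}}}
\newcommand{\FQ}{{\mathbf{Q}}}\newcommand{\FX}{{\mathbf{X}}}
\newcommand{\FZ}{{\mathbf{Z}}}
\newcommand{\BC}{{\mathbb{C}}}\newcommand{\BN}{{\mathbb{N}}}
\newcommand{\BQ}{{\mathbb{Q}}}\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CA}{{\mathcal{A}}}\newcommand{\CB}{{\mathcal{B}}}
\newcommand{\CJ}{{\mathcal{J}}}\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\CP}{{\mathcal{P}}}\newcommand{\CZ}{{\mathcal{Z}}}
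\newcommand{\sH}{{\mathscr{H}}}\newcommand{\sL}{{\mathscr{L}}}
\newcommand{\fa}{{\mathfrak{a}}}\newcommand{\fb}{{\mathfrak{b}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\Hom}{{\mathrm{Hom}}}\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\vol}{{\mathrm{vol}}}\newcommand{\eu}{{\mathrm{eu}}}
\newcommand{\hgt}{{\mathrm{ht}}}\newcommand{\rd}{\,{\mathrm{d}}}
\newcommand{\pair}[1]{\langle {#1} \rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\bs}{\backslash}

\title{Local periods for discrete series representations without integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $p$-adic symmetric pair $(G,H)$ and every discrete series representation $\pi$ of $G$, we prove that each $H$-invariant linear form on $\pi$ is obtained by integrating $\pair{\pi(h)v,u}$ over $H$, for a vector $u$ that makes all the integrands compactly supported modulo the center. No integrability condition is imposed on the pair or on the representation. As a density statement, the theorem extends to all reductive subgroups and, for square-integrable periods, to all unimodular algebraic subgroups.
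\end{abstract}

\section{Introduction}

Fix a finite extension $F$ of $\BQ_p$, a connected reductive $F$-group $\FG$, and an algebraic $F$-subgroup $\FH$ such that $H=\FH(F)$ is unimodular. The case to keep in mind is that of a symmetric space $\FX=\FH\bs\FG$. Let $\FZ$ be the maximal split central torus of $\FG$, and put $G=\FG(F)$, $Z=\FZ(F)$ and $Z_H=Z\cap H$.

Let $(\pi,V)$ be a discrete series representation of $G$, realized on its smooth vectors, with invariant inner product $\pair{\cdot,\cdot}$ and formal degree $d(\pi)$. Let $\chi$ be a unitary character of $H$ that agrees on $Z_H$ with the central character of $\pi$. The elements of $\Hom_H(\pi,\chi)$ are the local periods of $\pi$. Each $u\in V$ gives a candidate for such a period:
\begin{equation}\label{eq:L}
\sL_u(v)=\int_{H/Z_H}\pair{\pi(h)v,u}\chi(h)^{-1}\rd h,\qquad v\in V.
\end{equation}
For $\chi=1$, C.~Zhang \cite[Theorem 1.4]{zh} proved that every period is some $\sL_u$ when $\FX$ is a \emph{very strongly discrete} symmetric space, that is, when integration over $H/Z_H$ is continuous on the Schwartz--Harish-Chandra space of $G/Z$.

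For a general symmetric space the integral (\ref{eq:L}) may diverge, even when $\pi$ has a nonzero period (see \S\ref{sec:ex}). But to represent a period one needs convergence only for a single, well chosen $u$. We show that such a $u$ always exists, and that it can be taken in the following class.

\begin{defn}
A vector $u\in V$ is \emph{$H$-compact} if, for every $v\in V$, the function $h\mapsto\pair{\pi(h)v,u}$ on $H$ has compact support modulo $Z_H$. We put
$$\sH_c(\pi,\chi)=\{\sL_u;\ u\text{ is $H$-compact}\}\subset\Hom_H(\pi,\chi).$$
\end{defn}

\begin{defn}\label{def:L2}
A period $\ell$ is \emph{square-integrable} if the functions $\varphi_{\ell,v}(g)=\ell(\pi(g)v)$, $v\in V$, are square-integrable on $HZ\bs G$. Such periods form a space $\Hom^{(2)}_H(\pi,\chi)$, whose inner product is defined by
$$\int_{HZ\bs G}\varphi_{\ell,v}(g)\overline{\varphi_{\ell',v}(g)}\rd g=(\ell,\ell')\pair{v,v}.$$
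The measure is the quotient of those on $G/Z$ and $H/Z_H$.
\end{defn}

We prove three theorems.

\begin{thm}\label{thm:sym}
Let $\FX$ be any symmetric space, or let $\FG$ be split and $\FX$ a wavefront spherical variety. Then $\sH_c(\pi,1)=\Hom_H(\pi,\BC)$ for every discrete series representation $\pi$.
\end{thm}

\begin{thm}\label{thm:red}
Let $\FH$ be reductive, not necessarily connected or spherical.
\begin{enumerate}
\item For every $\ell\in\Hom_H(\pi,\chi)$ and every finite-dimensional subspace $V_0\subset V$, there is an $H$-compact vector $u$ with $\sL_u=\ell$ on $V_0$. The equality $\sH_c(\pi,\chi)=\Hom_H(\pi,\chi)$ holds if and only if $\Hom_H(\pi,\chi)$ is finite-dimensional.
\item Let $u$ be any vector such that {\rm(\ref{eq:L})} converges absolutely for all $v$. Then $\sL_u$ is square-integrable, and
$$(\ell,\sL_u)=d(\pi)^{-1}\ell(u),\qquad \ell\in\Hom^{(2)}_H(\pi,\chi).$$
In particular $\sL_u(u)=d(\pi)(\sL_u,\sL_u)\geq0$.
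\end{enumerate}
\end{thm}

\begin{thm}\label{thm:uni}
For every unimodular algebraic subgroup $\FH$, the square-integrable elements of $\sH_c(\pi,\chi)$ are dense in $\Hom^{(2)}_H(\pi,\chi)$. If the latter space is finite-dimensional, it is therefore contained in $\sH_c(\pi,\chi)$.
\end{thm}

\begin{remark}
The very strongly discrete symmetric spaces are exactly those for which $L^2(H\bs G)$ is tempered; see \cite[Lemma 2.7.1]{bp} and \cite[\S1]{lm}. Zhang also treats supercuspidal representations on the spaces of Theorem \ref{thm:sym} \cite[Theorem 1.5]{zh}, after earlier work of Hakim, Mao and Murnaghan. Theorem \ref{thm:sym} contains both of his theorems. It covers the \emph{$H$-integrable} representations, for which (\ref{eq:L}) converges absolutely for all $u$ and $v$, and which Gurevich and Offen \cite{go} characterized by their exponents. It covers the remaining discrete series as well, and no regularization of the integral is needed.
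\end{remark}

\begin{remark}
When all tempered matrix coefficients are integrable over $H$, related results for tempered representations are due to Waldspurger \cite{wa}, Sakellaridis and Venkatesh \cite[Theorem 6.4.1]{sv}, and Beuzart-Plessis \cite{bp2}. Like Zhang's proof, they use bounds by the Harish-Chandra function. Such bounds are too weak for the spaces considered here.
\end{remark}

\begin{remark}
In Theorem \ref{thm:uni} the restriction to square-integrable periods is necessary, even when $\FH$ is spherical and $\pi$ is $H$-integrable (see \S\ref{sec:ex}). We do not prove any finiteness of multiplicities. Theorem \ref{thm:sym} follows from Theorem \ref{thm:red} and the finiteness theorems of \cite{de} and \cite{sv}.
\end{remark}

Theorem \ref{thm:red} has the following immediate consequence. For symmetric spaces and $\chi=1$, the equivalence of the first two conditions is due to Kato and Takano \cite[Proposition 4.10]{kt}.

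\begin{cor}
For $\FH$ reductive, the following are equivalent: $\pi$ has a nonzero period; $\pi$ has a nonzero square-integrable period; $\sL_u(u)>0$ for some $H$-compact vector $u$.
\end{cor}

We also obtain Zhang's formula for spherical characters without his hypotheses. For $f\in C_c^\infty(G)$ bi-invariant under a compact open subgroup $J$, put $\Phi_{\pi,\ell}(f)=\sum_v\ell(\pi(f)v)\overline{\ell(v)}$, where $v$ runs through an orthonormal basis of $V^J$.

\begin{cor}
In the setting of Theorem \ref{thm:sym}, for each $\ell\in\Hom_H(\pi,\BC)$ there is $u\in V$ such that, for all $f$,
$$\Phi_{\pi,\ell}(f)=\int_{(H/Z_H)^2}\left(\int_Gf(g)\pair{\pi(h_2gh_1)u,u}\rd g\right)\rd h_1\rd h_2,$$
and the inner integral has compact support in $(H/Z_H)^2$.
\end{cor}

Indeed, take $u$ to be $H$-compact with $\ell=\sL_u$. The inner integral is then the finite sum $\sum_v\pair{\pi(h_2)\pi(f)v,u}\overline{\pair{\pi(h_1^{-1})v,u}}$.

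Here is the plan. In \S2 we fix notation for the building of $G$. In \S3, after two examples, we recall the projections that Meyer and Solleveld \cite{ms} attach to convex subsets of the building. By truncating these projections we deduce a criterion for square-integrability from Schur orthogonality alone (Proposition \ref{prop:L2}). In \S4 we apply the criterion inside the parabolic subgroups of $H$, and find that certain coinvariants of $\pi$ are free near the trivial character. This allows us to lift a period to a map into $C_c^\infty(H)$, from which $u$ is built.

\section{Notations and preliminaries}

\paragraph{Groups}
Algebraic $F$-groups are written in bold, and their groups of $F$-points in ordinary type. The residue field of $F$ has $q$ elements. We put $\bar\FG=\FG/\FZ$. For a connected group $\FQ$, let $X^*(\FQ)$ be its group of $F$-rational characters, and put
$$Q^1=\bigcap_{\eta\in X^*(\FQ)}\ker\abs{\eta},\qquad\delta_Q=\abs{\det\mathrm{Ad}_{\mathrm{Lie}\,Q}}.$$
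The group $Q/Q^1$ is a lattice. The coinvariants of a group $S$ in a module $Y$ are denoted by $Y_S$.

A subgroup $\FH$ of a linear algebraic group $\FG'$ is \emph{observable} if $\FG'/\FH$ is quasi-affine. Equivalently, every finite-dimensional algebraic representation of $\FH$ embeds in one of $\FG'$. This property is transitive, depends only on $\FH^0$, is insensitive to the ground field, and holds for normal subgroups and for stabilizers of vectors \cite{bhm}. If $H$ is unimodular, then $\FH$ is observable. Indeed, $\FH^0$ then fixes a generator of $\bigwedge^{\dim\FH}\mathrm{Lie}\,\FH\subset\bigwedge^{\dim\FH}\mathrm{Lie}\,\FG'$, and it is normal in the stabilizer of this vector.

\paragraph{Cells}
Let $\CB$ be the reduced Bruhat--Tits building of $G$, on which $G/Z$ acts properly and cocompactly. Let $\CA$ be the apartment of a maximal split torus $A$, with vector space $\fa$ and Weyl group $W^G$. Fix $r>0$ such that $V$ has a nonzero vector fixed by some Moy--Prasad group $G_{x,r+}$.

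An \emph{arrangement} is a finite union of $N_G(A)$-orbits of hyperplanes of $\CA$ with rational directions, containing the hyperplanes $\psi=0$ and $\psi=r$ for all affine roots $\psi$. It is locally finite. Its relatively open faces and their $G$-translates partition $\CB$ into \emph{cells}, which form finitely many $G$-orbits. A \emph{convex complex} is a closed convex subset of $\CB$, possibly empty, that is a union of cells for some arrangement.

For a cell $\sigma$ and a point $x$, let $\sigma\circ x$ be the cell that contains $(1-\epsilon)z+\epsilon x$ for $z\in\sigma$ and small $\epsilon>0$. It does not depend on $z$, and its closure contains $\sigma$.

Let $\eu$ be the additive Euler characteristic of semilinear sets. It takes the value $(-1)^k$ on a nonempty relatively open convex polyhedron of dimension $k$, and it satisfies Fubini's theorem \cite[Chapter 4]{vdd}. In particular, for a compact convex complex $C$ and a function $\phi$ that is constant on cells, the sum $\sum_{\sigma\subset C}(-1)^{\dim\sigma}\phi(\sigma)$ is unchanged when the arrangement is refined.

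\paragraph{Moy--Prasad groups}
We refer to \cite{mp} and \cite[Chapter 13]{kp}. Put $U_x=G_{x,r+}$. This group depends only on the cell $\sigma$ of $x$, and it fixes that cell; we also call it $U_\sigma$. We have $gU_xg^{-1}=U_{gx}$, and $U_\sigma\subset U_\tau$ if $\sigma\subset\bar\tau$.

For $z\in\CA$ and $\gamma\in\fa$, let $U_z^\gamma$ be generated by the affine root groups $U_\psi$ such that $\psi(z)>r$ and the gradient of $\psi$ is positive on $\gamma$. The Iwahori factorization gives
\begin{equation}\label{eq:iw}
U_{z+\epsilon\gamma}=U_{z+\epsilon\gamma}^\gamma\,U_z\qquad\text{for small }\epsilon>0.
\end{equation}
If $\gamma=x-z$, the first factor lies in $U_x$. Hence
\begin{equation}\label{eq:geo}
U_{\sigma\circ x}=(U_{\sigma\circ x}\cap U_x)\,U_\sigma.
\end{equation}

\paragraph{Some convex functions}
Let $x\in\CB$, and let $\xi$ be a regular rational linear form on $\fa$. Define
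\begin{equation}\label{eq:ht}
\hgt(y)=\max_{w\in W^G}(w\xi)(y-x),
\end{equation}
computed in any apartment containing $x$ and $y$, identified with $\CA$ by an element of $G$. This function is proper, and positive away from $x$. It is also convex. To see this, retract $\CB$ onto an apartment from a chamber whose closure contains a given point $z$, and let $x_1$ be the image of $x$. On that apartment the triangle inequality gives $\hgt(y)\geq\max_w(w\xi)(y-x_1)$, with equality at $y=z$. The sets $\{\hgt\leq t\}$ are thus compact convex complexes, and one arrangement serves for all $t\in\BN$.

Let $E$ be an algebraic $F$-representation of $\bar\FG$. By Landvogt's functoriality theorem \cite{la}, there is an equivariant map $y\mapsto\|\cdot\|_y$ from $\CB$ to the space of norms on $E$ that sends $\CA$ affinely into an apartment. Explicitly, in a suitable basis of weight vectors, $\|(a_i)\|_y=\max_i\abs{a_i}q^{\lambda_i(y)}$ for $y\in\CA$, where the $\lambda_i$ are affine functions with rational gradients. For $0\neq\zeta\in E$, put $\beta_\zeta(y)=\log_q\|\zeta\|_y$. Then $\beta_\zeta$ is convex, and
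\begin{equation}\label{eq:beta}
\beta_\zeta(gy)=\beta_{g^{-1}\zeta}(y),\qquad\beta_{a\zeta}=\beta_\zeta+\log_q\abs{a}\qquad(g\in G,\ a\in F^\times).
\end{equation}
The sets $\{\beta_\zeta\leq t\}$, $t\in\BZ$, are convex complexes for one arrangement.

\paragraph{Representations}
Let $e_x=e_\sigma$ be the orthogonal projection of $V$ onto the finite-dimensional space $V^{U_x}=V^{U_\sigma}$. For a convex complex $\Sigma$, put $V(\Sigma)=\sum_{x\in\Sigma}V^{U_x}$. Since $\pi$ is irreducible, $V(\CB)=V$.

A \emph{section} over $\Sigma$ is a family of vectors $u_\sigma\in V^{U_\sigma}$, indexed by the cells of $\Sigma$, such that $e_\tau u_\sigma=u_\tau$ whenever $\sigma\subset\bar\tau$. A linear form $f$ on $V$ defines a section $(f_\sigma)$ by
$$f(e_\sigma v)=\pair{v,f_\sigma},\qquad v\in V.$$
If $f$ transforms under a subgroup $S$ by a unitary character $\chi$, then
\begin{equation}\label{eq:equiv}
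f_{s\sigma}=\chi(s)^{-1}\pi(s)f_\sigma,\qquad s\in S.
\end{equation}
We will use the square-integrability of $\pi$ only through Schur's relation
\begin{equation}\label{eq:schur}
\int_{G/Z}\pair{\pi(g)v,u}\overline{\pair{\pi(g)v,u'}}\rd g=d(\pi)^{-1}\pair{v,v}\pair{u',u}.
\end{equation}

\section{$H$-compactness and square-integrability}

\subsection{Two examples}\label{sec:ex}

\subsubsection{A distinguished representation that is not $H$-integrable}
Let $p$ be odd, $\varpi$ a uniformizer and $\varepsilon$ a nonsquare unit. Consider the symmetric pair
$$G=\SO(x_1x_2+x_3^2+\varpi x_4^2-\varepsilon x_5^2),\qquad H=\SO(x_1x_2+x_3^2+\varpi x_4^2).$$
The lattice model shows that $\CB$ is a tree whose vertices are alternately of valency $q+1$ (black) and $q^2+1$ (white). The building of $H$ is a $(q+1)$-regular subtree $\CB_H$, and $H$ is transitive on its black vertices.

Consider the Hilbert space of $\ell^2$-functions on the black vertices whose sum around each white vertex is zero. For each black vertex $x$ it contains
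$$\phi_x(x')=(-q^{-2})^{\mathrm{dist}(x,x')/2},$$
because spheres of radius $2k$ have $O(q^{3k})$ vertices. Up to a scalar, $\phi_x$ is the only element fixed by the stabilizer of $x$, so evaluation at $x$ is proportional to the inner product with $\phi_x$. It follows that the Hilbert space is irreducible, and that the $\phi_x$ span a discrete series representation $\pi$. It is one of those found by Borel \cite{bo}.

Fix a black vertex $x_0\in\CB_H$. There are $(q+1)q^{2k-1}$ vertices of $\CB_H$ at distance $2k$ from $x_0$. So $\phi_{x_0}$ is not summable on $\CB_H$, and $\pi$ is not $H$-integrable. Now put
$$u=(q^2-q+2)\phi_{x_0}+\sum_{x\in\CB_H,\ \mathrm{dist}(x,x_0)=2}\phi_x.$$
At a vertex $x\in\CB_H$ at distance $2$ from $x_0$, we find
$$u(x)=-(q^2-q+2)q^{-2}+1-(q-1)q^{-2}+q^2q^{-4}=0.$$
Hence $u$ also vanishes at all black vertices beyond $x$, and $u$ is $H$-compact. Since $u(x_0)=q^2-q+1-q^{-1}\neq0$, we get $\sL_u(\phi_{x_0})\neq0$.

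\subsubsection{A unipotent subgroup}
Let $\pi$ be the Steinberg representation of $\mathrm{PGL}_2(F)$, let $H\simeq F$ be a maximal unipotent subgroup, and let $\chi=1$. In the Kirillov model, the restriction to $H$ of a matrix coefficient is the Fourier transform of $v(a)\overline{u(a)}\abs{a}^{-1}$. This function is a multiple of $\abs{a}$ near $0$. Thus (\ref{eq:L}) always converges absolutely, and it always vanishes. But $\Hom_H(\pi,\BC)\neq0$. So Theorem \ref{thm:red}(1) does not extend to all unimodular subgroups.

\subsection{Support projections}
Formula (\ref{eq:MS}) below is due to Meyer and Solleveld \cite{ms}, who built on work of Schneider and Stuhler \cite{ss}. The stabilization in the proof of Proposition \ref{prop:split} was proved for $\Sigma=\CB$ by Bezrukavnikov, Kazhdan and Varshavsky \cite{bkv}. We need both for more general convex sets, so we give proofs.

Let $\Sigma$ be a convex complex and $x\in\Sigma$; we may suppose $x\in\CA$. Refine the arrangement so that it contains the hyperplanes $x+\ker\alpha$ for all roots $\alpha$. Choose $\xi$ in (\ref{eq:ht}) so that no $w\xi$ is constant on a one-dimensional cell. Then $\hgt$ is affine on each closed cell, and it attains its maximum there at a single vertex, the \emph{top} of the cell. Let $\Sigma[y]$ be the set of cells of $\Sigma$ with top $y$. The set $\Sigma[x]$ consists of the vertex $x$ alone.

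\begin{lem}\label{lem:local}
Let $y\neq x$ be a vertex of $\Sigma$, and let $x'$ be a point in the closure of $y\circ x$ with $\hgt(x')<\hgt(y)$. Let $\phi$ be a function from the cells of $\Sigma$ to a vector space such that $\phi(\sigma)=\phi(\sigma\circ x')$ for all $\sigma\in\Sigma[y]$. Then $\sum_{\sigma\in\Sigma[y]}(-1)^{\dim\sigma}\phi(\sigma)=0$.
\end{lem}

\begin{proof}
By convexity the cells $\sigma\circ x'$ lie in $\Sigma$. Fix one of them, $\tau$. It suffices to show that the sum of $(-1)^{\dim\sigma}$ over the $\sigma\in\Sigma[y]$ with $\sigma\circ x'=\tau$ is zero.

Work in an apartment containing $\tau$ and $x$, and hence $x'$. Take $y$ as origin and put $\gamma=x'-y$. The cell $\tau$ lies in a closed Weyl cone based at $x$, and this cone also contains $x'$. On it, $\hgt-\hgt(y)$ is a linear form $\xi'$, and $\xi'(\gamma)<0$. For a face $\sigma$ of $\tau$ with $y\in\bar\sigma$, let $K_\sigma$ be the relatively open cone that $\sigma$ spans at $y$. The union of the $K_\sigma$ with $\sigma\circ x'=\tau$ is
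$$K=\{z\in\overline{K_\tau};\ z+\epsilon\gamma\in K_\tau\text{ for small }\epsilon>0\}.$$
Put $R=\{-1<\xi'\leq0\}$. Then $\eu(K_\sigma\cap R)$ equals $(-1)^{\dim\sigma}$ if $y$ is the top of $\sigma$, and $0$ otherwise. So our sum is $\eu(K\cap R)$. Each line in the direction $\gamma$ meets $K\cap R$ in the empty set or in a bounded interval $[a,b)$. By Fubini's theorem, $\eu(K\cap R)=0$.
\end{proof}

\begin{lem}\label{lem:euler}
Let $C$ be a compact convex complex and $x\in C$. If $\phi(\sigma)=\phi(\sigma\circ x)$ for all cells $\sigma\subset C$, then $\sum_{\sigma\subset C}(-1)^{\dim\sigma}\phi(\sigma)$ is the value of $\phi$ on the cell of $x$.
\end{lem}

\begin{proof}
The hypothesis and the sum are preserved by refinement. Apply Lemma \ref{lem:local} at each vertex $y\neq x$, with $x'\in(y,x]$ close to $y$.
\end{proof}

Let $(u_\sigma)$ be a finitely supported section over a convex complex $\Sigma$, and let $x\in\Sigma$. By (\ref{eq:geo}) we have $e_xu_{\sigma\circ x}=e_xe_{\sigma\circ x}u_\sigma=e_xu_\sigma$. Lemma \ref{lem:euler}, applied to a large compact convex complex in $\Sigma$, shows that
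\begin{equation}\label{eq:glue}
u=\sum_{\sigma\subset\Sigma}(-1)^{\dim\sigma}u_\sigma\in V(\Sigma)\quad\text{satisfies}\quad e_\sigma u=u_\sigma\ \text{ for all }\sigma\subset\Sigma.
\end{equation}
Taking $u_\sigma=e_\sigma v$, we see that for compact $C$ the orthogonal projection onto $V(C)$ is
\begin{equation}\label{eq:MS}
e_C=\sum_{\sigma\subset C}(-1)^{\dim\sigma}e_\sigma.
\end{equation}

\begin{prop}\label{prop:split}
For every convex complex $\Sigma$ we have $V=V(\Sigma)\oplus V(\Sigma)^\perp$, without completion.
\end{prop}

\begin{proof}
We may assume $\Sigma\neq\emptyset$. Choose $x$ and $\hgt$ as above, and put $\mu_y=\sum_{\sigma\in\Sigma[y]}(-1)^{\dim\sigma}e_\sigma$. The number $\eu(\sigma\cap\{\hgt\leq t\})$ equals $(-1)^{\dim\sigma}$ if the top of $\sigma$ has height at most $t$, and $0$ otherwise. Hence
$$e_{\Sigma\cap\{\hgt\leq t\}}=\sum_{\hgt(y)\leq t}\mu_y.$$
Let $v\in V$ be fixed by $J=G_{x,r'+}$, and let $e_J$ be the projection onto $V^J$. We show that $e_J\mu_y=0$ when $y$ is far from $x$. Taking adjoints then gives $\mu_yv=0$. So $e_{\Sigma\cap\{\hgt\leq t\}}v$ is a fixed vector $v'\in V(\Sigma)$ for large $t$, and $v-v'\perp V(\Sigma)$.

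The directions of the arrangement cut $\fa$ into finitely many pointed cones. In an apartment containing $x$ and $y$, write $x-y$ as a nonnegative combination of the unit vectors on the extreme rays of its cone. Let $\gamma$ be a unit vector with the largest coefficient. No root changes sign on the cone. Hence there is $c>0$, independent of $y$, such that for all roots $\alpha$
\begin{equation}\label{eq:far}
\alpha(\gamma)>0\quad\Longrightarrow\quad\alpha(x-y)\geq c\,\mathrm{dist}(x,y).
\end{equation}
For small $\epsilon>0$, the point $x'=y+\epsilon\gamma$ lies in the closure of $y\circ x$. Since $-\gamma$ and $x'-x$ lie in a common closed Weyl chamber, $\hgt(x')<\hgt(y)$.

Let $\sigma\in\Sigma[y]$. An apartment containing $\sigma$ and $x$ also contains $x'$, and (\ref{eq:far}) holds in it. For $z\in\sigma$ and small $\epsilon'>0$, the point $z'=z+\epsilon'\gamma$ lies in $\sigma\circ x'$, at bounded distance from $y$. If $y$ is far from $x$, then (\ref{eq:far}) gives $U_{z'}^\gamma\subset J$. By (\ref{eq:iw}) we get $e_Je_{\sigma\circ x'}=e_Je_\sigma$. Lemma \ref{lem:local} now gives $e_J\mu_y=0$.
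\end{proof}

We write $e_\Sigma$ for the orthogonal projection of $V$ onto $V(\Sigma)$. It commutes with the stabilizer of $\Sigma$. If compact convex complexes $C_t$ increase to $\Sigma$, then for each $v$ we have $e_{C_t}v=e_\Sigma v$ for large $t$.

\subsection{Square-integrable periods}
Let $S$ be a closed unimodular subgroup of $G$ such that $S\to G/Z$ is proper. Let $\chi$ be a unitary character of $S$, and $\Sigma$ an $S$-stable convex complex. We give $SZ\bs G$ the measure for which $\int_{G/Z}=\int_{SZ\bs G}\int_S$, and use Definition \ref{def:L2} for $S$. Let $S_\sigma$ be the stabilizer of a cell $\sigma$. For $f,f'\in\Hom_S(\pi,\chi)$, consider the following sums over the $S$-orbits of cells:
$$m_\Sigma(f)=\sum_{\sigma\in S\bs\Sigma}\frac{\|f_\sigma\|^2}{\vol(S_\sigma)},\qquad
I_\Sigma(f,f')=\sum_{\sigma\in S\bs\Sigma}(-1)^{\dim\sigma}\frac{\pair{f'_\sigma,f_\sigma}}{\vol(S_\sigma)}.$$
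The second sum converges absolutely if $m_\Sigma(f)$ and $m_\Sigma(f')$ are finite. Neither this finiteness nor the value of $I_\Sigma$ is affected by refining the arrangement.

\begin{prop}\label{prop:L2}
\begin{enumerate}
\item If $f'$ is square-integrable, then $m_\CB(f')<\infty$.
\item If $m_\Sigma(f)<\infty$, then $f\circ e_\Sigma$ is square-integrable, and for every square-integrable $f'$ we have
$$(f\circ e_\Sigma,f')=d(\pi)^{-1}I_\Sigma(f,f').$$
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $(v_i)$ be an orthonormal basis of $V^{U_\sigma}$. Then $\|f'_{g\sigma}\|^2=\sum_i\abs{\varphi_{f',v_i}(g)}^2$. Up to a positive constant, the integral of this function over $SZ\bs G$ is the contribution of the $G$-orbit of $\sigma$ to $m_\CB(f')$. There are finitely many such orbits.

(2) Choose compact convex complexes $C_t$ increasing to $\CB$, and an arrangement that serves for all of them and for $\Sigma$. Fix $C=C_t$. On locally constant functions on $G$, let $E_z$ be the average of the left translations by $U_z$. Let $1_z$ be multiplication by the characteristic function of $\{g;\ z\in gC\}$, a set that is compact modulo $Z$. Left translations by elements fixing $z$ commute with $1_z$. So
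$$p_z=E_z1_z=1_zE_z$$
is a formally self-adjoint idempotent. It depends only on the cell of $z$. Define the locally finite sum
$$\Pi=\sum_{\sigma\subset\Sigma}(-1)^{\dim\sigma}p_\sigma.$$

Let $x\in\Sigma$ and $\tau=\sigma\circ x$. Since $gC$ is a convex complex, $1_x1_\tau=1_x1_\sigma$. By (\ref{eq:geo}), $E_\tau=E'E_\sigma$, where $E'$ is the average over $U_\tau\cap U_x$. This operator commutes with $1_x1_\tau$, and $E_xE'=E_x$. Therefore
$$p_xp_\tau=E_x1_x1_\tau E'E_\sigma=E_x1_x1_\sigma E_\sigma=p_xp_\sigma.$$
Moreover $p_xp_\sigma=0$ when $\sigma$ is far from $x$. Lemma \ref{lem:euler} gives
\begin{equation}\label{eq:Pi}
p_x\Pi=p_x,\qquad x\in\Sigma.
\end{equation}

Let $v$ be a unit vector and $\varphi=\varphi_{f,v}$. Then $p_\sigma\varphi(g)$ equals $\pair{\pi(g)v,f_\sigma}$ if $\sigma\subset gC$, and $0$ otherwise. By (\ref{eq:schur}),
\begin{equation}\label{eq:bound}
\int_{G/Z}\abs{p_\sigma\varphi}^2\leq d(\pi)^{-1}\|f_\sigma\|^2.
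\end{equation}
Unfolding shows that $\sum_{\sigma\subset\Sigma}\abs{p_\sigma\varphi}^2$ is integrable on $SZ\bs G$. At each point, the number of nonzero terms is at most the number of cells of $C$. Hence $\sum_{\sigma\subset\Sigma}\abs{p_\sigma\varphi}$ is square-integrable, and so is $\Pi\varphi$. For any locally constant, square-integrable $\varphi'$ with the same $SZ$-equivariance as $\varphi$, we may therefore unfold:
\begin{equation}\label{eq:unfold}
\int_{SZ\bs G}\Pi\varphi\cdot\overline{\varphi'}=\sum_{\sigma\in S\bs\Sigma}\frac{(-1)^{\dim\sigma}}{\vol(S_\sigma)}\int_{G/Z}p_\sigma\varphi\cdot\overline{p_\sigma\varphi'}.
\end{equation}
Take $\varphi'=\Pi\varphi$. By (\ref{eq:Pi}) and (\ref{eq:bound}), we obtain a bound independent of $t$:
$$\int_{SZ\bs G}\abs{\Pi\varphi}^2\leq d(\pi)^{-1}m_\Sigma(f).$$
By (\ref{eq:MS}) we have $\Pi\varphi(g)=f(e_{\Sigma\cap gC_t}\pi(g)v)$. As $t\to\infty$, this tends pointwise to $\varphi_{f\circ e_\Sigma,v}(g)$. The limit is square-integrable by Fatou's lemma, and the convergence also holds weakly in $L^2$. Finally, take $\varphi'=\varphi_{f',v}$ in (\ref{eq:unfold}) and let $t\to\infty$. By (1), (\ref{eq:schur}) and dominated convergence, the right-hand side tends to $d(\pi)^{-1}I_\Sigma(f,f')$.
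\end{proof}

\section{Proof of the main theorems}

We first reduce Theorems \ref{thm:red} and \ref{thm:uni} to the case where $\FH$ is connected and $\FH\cap\FZ$ is finite. Choose characters of $\FG$ that restrict to a basis of $X^*((\FH\cap\FZ)^0)\otimes\BQ$. Let $\FH_1$ be the identity component of their common kernel in $\FH$. Then $\FH_1\cap\FZ$ is finite, and $H_1Z_H$ is an open normal subgroup of $H$ of finite index $m$. Compactness of a vector, and absolute convergence of (\ref{eq:L}) for all $v$, mean the same for $H$ and for $H_1$. Averaging defines a projection
$$\mathrm{pr}:\Hom_{H_1}(\pi,\chi)\longrightarrow\Hom_H(\pi,\chi),$$
which is orthogonal on square-integrable periods. We have $\sL^H_u=m\cdot\mathrm{pr}(\sL_u^{H_1})$, and $(\cdot,\cdot)_{H_1}=m\,(\cdot,\cdot)_H$ on $\Hom_H^{(2)}(\pi,\chi)$. So the approximation statements and the inner product formula pass from $H_1$ to $H$.

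We now assume $\FH=\FH_1$, and normalize the measure on $H$ so that (\ref{eq:L}) is an integral over $H$. The map $H\to G/Z$ is proper. The image $\bar\FH$ of $\FH$ in $\bar\FG$ is observable. Fix a Levi decomposition $\FH=\FL\FN$, where $\FN$ is the unipotent radical. Since $H$ is unimodular, $L$ preserves the Haar measure of $N$.

\begin{lem}\label{lem:exh}
There are $H$-stable convex complexes $\Sigma_t''\subset\Sigma_t'$ $(t\in\BN)$, for a single arrangement, such that the sets $D_t=\Sigma'_t\smallsetminus\Sigma''_t$ increase to $\CB$, and each $D_t$ consists of finitely many $H$-orbits of cells. If $\FH$ is reductive, we can take $\Sigma''_t=\emptyset$.
\end{lem}

\begin{proof}
Realize the quasi-affine variety $\bar\FG/\bar\FH$ as the orbit $\mathbf{O}$ of an $F$-rational vector $\zeta\neq0$ in a representation of $\bar\FG$. The ideal of the boundary of $\mathbf{O}$ in its closure is generated by a finite-dimensional subrepresentation. This gives an equivariant morphism $\kappa$ from the closure to another representation, whose zero set is the boundary. Put
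$$\Sigma'_t=\{\beta_\zeta\leq t\},\qquad\Sigma''_t=\Sigma'_t\cap\{\beta_{\kappa(\zeta)}\leq-t\}.$$
If $\FH$ is reductive, the variety is affine. We then take $\mathbf{O}$ closed and $\Sigma_t''=\emptyset$.

Let $y$ lie in a fixed closed chamber, and suppose $gy\in D_t$. By (\ref{eq:beta}), $g^{-1}\zeta$ lies in a bounded set. In the nonreductive case, $\kappa(g^{-1}\zeta)$ is moreover bounded away from $0$. So $g^{-1}\zeta$ lies in a fixed compact subset of $\mathbf{O}(F)$. The orbit $G\zeta$ is open and closed in $\mathbf{O}(F)$, and $HZ$ has finite index in the stabilizer of $\zeta$. Hence $g$ lies in the product of $HZ$ with a fixed compact set. This proves the finiteness; the other assertions are clear.
\end{proof}

Fix $t$ and drop it from the notation. The operator $e=e_{\Sigma'}-e_{\Sigma''}$ is an orthogonal projection commuting with $H$. Its image $eV=\sum_{\sigma\subset D}eV^{U_\sigma}$ is finitely generated over $H$. Hence
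$$Y=(eV\otimes\chi^{-1})_N$$
is a finitely generated smooth $L$-module.

\begin{prop}\label{prop:free}
For every parabolic subgroup $\FQ$ of $\FL$, including $\FL$ itself, the $\BC[Q/Q^1]$-module $Y_{Q^1}$ becomes free after localization at the trivial character.
\end{prop}

\begin{proof}
The module is finitely generated because $Q\bs L$ is compact. Let $\rho\in X^*(\FQ)$ be the determinant of the adjoint action, so that $\delta_Q=\abs{\rho}$. Choose a complete flag
$$0=\fb_0\subset\fb_1\subset\dots\subset\fb_n=X^*(\FQ)\otimes\BQ\qquad\text{with }\rho\in\fb_1.$$
(If $n=0$ there is nothing to prove.) Let $Q_k$ be the common kernel of the $\abs{\eta}$ for $\eta\in\fb_k$. Then $Q/Q_k$ is a lattice of rank $k$. Let $T_k$ be the complex torus of its characters.

\medskip\noindent\emph{Claim.} For $k\geq1$ and unitary $\nu\in T_k$, the $\BC[Q/Q_k]$-torsion of $Y_{Q_k}$ maps to zero in the fiber at $\nu$.
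\medskip

A linear form on this fiber is a linear form $f$ on $V$ that satisfies $f=f\circ e$ and transforms under $QN$ by the unitary character $\chi\nu$. Let $v\in eV$ have torsion image in $Y_{Q_k}$. We must show that $f(v)=0$.

Put $S=Q_kN$. It is an open normal subgroup of $QN$, and conjugation by $a\in Q$ multiplies volumes in $S$ by $\delta_Q(a)$. Since $\rho\in\fb_k$, the group $S$ is unimodular.

The character $\rho$ lies in the interior of the dominant cone of $X^*(\FQ)\otimes\BQ$; for $\FQ=\FL$ this cone is the whole space. Choose dominant characters $\eta_1,\dots,\eta_{2k}$ that are positive multiples of the $\rho\pm\epsilon b$, where $b$ runs through a basis of $\fb_k$ and $\epsilon>0$ is small and rational. They span $\fb_k$, and $\rho$ is a linear combination of them with all coefficients positive. Consequently, for every $c>0$,
\begin{equation}\label{eq:cusp}
\sum_{\substack{a\in Q/Q_k\\ \abs{\eta_i(a)}\geq c\ \forall i}}\delta_Q(a)^{-1}<\infty.
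\end{equation}
Replace each $\eta_i$ by a suitable multiple. Then it is the character of $\FQ$ on a highest weight line in an $F$-representation of $\FL$ on which $\FH\cap\FZ$ acts trivially \cite[\S12]{bt}. By observability, this representation of $\bar\FH$ embeds in one of $\bar\FG$. We obtain vectors $\zeta_i\neq0$, fixed by $N$, on which $Q$ acts by $\eta_i$. By (\ref{eq:beta}), the convex complex
$$\Sigma=\Sigma'\cap\bigcap_i\{\beta_{\zeta_i}\leq s\}$$
is $S$-stable. Take the integer $s$ so large that $v\in V(\Sigma)$.

We check that $m_\Sigma(f)<\infty$ for the group $S$. We have $f_\sigma=0$ for $\sigma\subset\Sigma''$. Since $QN\bs H$ is compact, $D$ consists of finitely many $QN$-orbits of cells. On each of them $\|f_\sigma\|$ is constant, by (\ref{eq:equiv}). Fix $\sigma\subset D$. If $a\in Q$ and $a\sigma\subset\Sigma$, then (\ref{eq:beta}) bounds each $\abs{\eta_i(a)}$ from below. Also $\vol(S_{a\sigma})=\delta_Q(a)\vol(S_\sigma)$. So the finiteness follows from (\ref{eq:cusp}).

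By Proposition \ref{prop:L2}, the form $f'=f\circ e_\Sigma\in\Hom_S(\pi,\chi)$ is square-integrable. It satisfies $f'(v)=f(v)$. Consider the function
$$\theta(a)=\chi(a)^{-1}f'(\pi(a)v),\qquad a\in Q/Q_k.$$
Let $J$ be a compact open subgroup of $G$ fixing $v$. The compact group $QN\cap JZ$ lies in $S$, so the sets $SZaJ$, $a\in Q/Q_k$, are disjoint. Their volumes in $SZ\bs G$ are proportional to $\delta_Q(a)^{-1}$. Hence $\delta_Q^{-1/2}\theta$ is square-summable on $Q/Q_k$.

On the other hand, the restriction of $f'$ to $eV$ factors through $Y_{Q_k}$, where $v$ is torsion. So $\theta$, and hence $\delta_Q^{-1/2}\theta$, is killed by a nonzero Laurent polynomial in the translations. The Fourier transform of $\delta_Q^{-1/2}\theta$ is then an $L^2$-function supported on a null set. Thus $\theta=0$, and $f(v)=\theta(1)=0$. This proves the claim.

\medskip
Let $r_k$ be the generic rank of $Y_{Q_k}$ on $T_k$. The torsion-free quotient of $Y_{Q_k}$ is locally free outside codimension two. Since unitary characters are Zariski dense in the divisor $T_{k-1}\subset T_k$, this quotient is locally free at some unitary $\nu\in T_{k-1}$. By the claim, the fiber of $Y_{Q_k}$ at $\nu$ has dimension $r_k$. It is also the fiber of $Y_{Q_{k-1}}$ at $\nu$, so $r_{k-1}\leq r_k$. Hence $r_0\leq r_n$. The localization of $Y_{Q^1}$ at the trivial character has $r_0$ generators, by Nakayama's lemma, and it has rank $r_n$. It is therefore free.
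\end{proof}

The next lemma uses only that $Y$ is finitely generated and has the freeness just proved. Its proof identifies the submodule that the spherical vector generates in an unramified principal series. For irreducible inducing data, the cyclicity of this vector was studied by Kato \cite{ka}.

\begin{lem}\label{lem:lift}
For every $\ell\in\Hom_L(Y,\BC)$ there is a map $\Phi:Y\to C_c^\infty(L)$, equivariant for right translations, such that $\ell(y)=\int_L\Phi(y)$ for all $y\in Y$.
\end{lem}

\begin{proof}
We use the theory of the unramified principal series of $L$, as in \cite{ca} and \cite[\S\S3--4]{car}. Let $B$ be a minimal parabolic subgroup, and $K$ a special maximal compact subgroup in good position, so that $L=BK$. Let $W^L$ be the Weyl group, and put $\Lambda=B/B^1$. Roots are taken in the reduced root system attached to $K$. Let $\Delta$ be the set of simple roots, and let $a_\alpha\in\Lambda$ be the coroot element of \cite{ca} attached to a root $\alpha$.

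Let $(\CO,\fm)$ be the localization of $\BC[\Lambda]$ at the trivial character. The elements $x_\alpha=1-a_\alpha$, $\alpha\in\Delta$, form part of a regular system of parameters. Let $Q(I)$ be the standard parabolic subgroup attached to $I\subset\Delta$. The corresponding localization of $\BC[Q(I)/Q(I)^1]$ is $\CO_I=\CO/(x_\alpha;\ \alpha\in I)$. Let $Y_I$ be the localization of $Y_{Q(I)^1}$. It is a free $\CO_I$-module, by Proposition \ref{prop:free}.

\emph{Step 1.} We construct $\CO$-linear maps $f_I:Y_I\to\CO_I$, compatible with enlarging $I$, by descending induction. By freeness, $\ell$ lifts to a map $f_\Delta$. For $I\neq\Delta$, the maps already constructed give a map
$$Y_I\longrightarrow\varprojlim_{I'\supsetneq I}\CO_{I'}=\CO_I\Big/\Big(\prod_{\alpha\notin I}x_\alpha\Big).$$
By freeness it lifts to a map $f_I$.

Let $\CJ$ be the space of smooth functions $\varphi:L\to\CO$ with $\varphi(bg)=[b]\varphi(g)$, where $[b]$ is the class of $b\in B$ in $\Lambda$. Let $\CJ'$ be the submodule of those $\varphi$ that are left $Q(\{\alpha\})^1$-invariant modulo $x_\alpha$, for every $\alpha\in\Delta$. Then $\Psi(y)(g)=f_\emptyset(gy)$ defines an $L$-map
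$$\Psi:Y\longrightarrow\CJ',\qquad\Psi(y)(1)\equiv\ell(y)\pmod\fm.$$

\emph{Step 2.} Let $\CP=C_c^\infty(K\bs L)$ and $\CZ=\mathrm{End}_L(\CP)$. Since $L=KB$, the module $\CP_{B^1}$ is free over $\BC[\Lambda]$ on the class of $1_K$. The resulting map $\CZ\to\BC[\Lambda]$ is the unnormalized Satake isomorphism onto the invariants of the $\delta_B^{1/2}$-twisted action of $W^L$. The trivial character has trivial stabilizer for this action. So $\CO$ is flat over $\CZ$, and $\BC[\Lambda]\otimes_\CZ\CO$ is free of rank $\abs{W^L}$ over $\CO$.

Frobenius reciprocity gives a map $j:\CP\otimes_\CZ\CO\to\CJ$. It sends $1_K$ to the function $\varphi_K(bk)=[b]$, which lies in $\CJ'$. We show that $j$ is an isomorphism onto $\CJ'$. These modules belong to the Bernstein component of the unramified principal series. On that component the functor of $B^1$-coinvariants is exact and faithful, so it suffices to check the assertion on coinvariants.

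The Bruhat filtration of $\CJ_{B^1}$ has one graded piece $\CO$ for each cell $BwB$. The lattice $\Lambda$ acts on this piece by a character $\varepsilon_w:\Lambda\to\CO^\times$. The $\varepsilon_w$ are distinct modulo $\fm$, because $\delta_B^{-1/2}$ is regular. Hence $\CJ_{B^1}=\bigoplus_w\CO$, and every $\CO[\Lambda]$-submodule is the sum of its components. The coordinates $\lambda_w$ are the standard intertwining operators followed by evaluation at $1$. By \cite[Theorem 3.1]{ca}, up to a nonzero constant,
$$\lambda_w(\varphi_K)=\prod_{\alpha>0,\ w^{-1}\alpha<0}\frac{(1-k_\alpha^{-1}z_\alpha)(1+k'_\alpha z_\alpha)}{1-z_\alpha^2},\qquad z_\alpha=\delta_B^{-1/2}(a_\alpha)\,a_\alpha.$$
Here $k_\alpha>1$ and $k'_\alpha>0$ depend only on the $W^L$-orbit of $\alpha$, and $k_\alpha=\delta_B^{-1/2}(a_\alpha)$ when $\alpha$ is simple. If $\alpha>0$ is not simple, then $a_\alpha$ is a product of at least two simple coroot elements, one of which is conjugate to it. So $\delta_B^{-1/2}(a_\alpha)>k_\alpha$, and the factor indexed by $\alpha$ is a unit of $\CO$. Therefore $\lambda_w(\varphi_K)$ is a unit times
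$$x_w=\prod_{\alpha\in\Delta,\ w^{-1}\alpha<0}x_\alpha.$$
On coinvariants, the image of $j$ is thus $\bigoplus_wx_w\CO$. Comparing ranks shows that $j$ is injective.

For $\alpha\in\Delta$, reduction modulo $x_\alpha$ sends $\CJ'$ into the unnormalized induction of $\CO_{\{\alpha\}}$ from $Q(\{\alpha\})$. By the geometric lemma, the $B^1$-coinvariants of this induced module involve only the $\varepsilon_w$ with $w^{-1}\alpha>0$. So $\lambda_w(\CJ')\subset x_\alpha\CO$ whenever $w^{-1}\alpha<0$. Hence $\lambda_w(\CJ')\subset x_w\CO$ for all $w$, and $j$ maps onto $\CJ'$.

\emph{Step 3.} A finitely generated smooth $L$-module is noetherian \cite[Remarque 3.12]{be}, so $Y$ is finitely presented. By flatness,
$$\Hom_L(Y,\CP\otimes_\CZ\CO)=\Hom_L(Y,\CP)\otimes_\CZ\CO.$$
Write $j^{-1}\Psi=\sum_i\Phi_i\otimes c_i$, and let $\bar c_i\in\BC$ be the residue of $c_i$. For $\phi\in\CP$ we have $j(\phi)(1)\equiv\vol(K)^{-1}\int_L\phi$ modulo $\fm$, since both sides are $B$-invariant and take the value $1$ at $1_K$. So $\Phi=\vol(K)^{-1}\sum_i\bar c_i\Phi_i$ has the required property.
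\end{proof}

\begin{prop}\label{prop:main}
For every $\ell\in\Hom_H(\pi,\chi)$, the period $\ell\circ e$ belongs to $\sH_c(\pi,\chi)$.
\end{prop}

\begin{proof}
The period $\ell$ induces an invariant form on $Y$. Let $\Phi$ be its lift given by Lemma \ref{lem:lift}, and put $f(v)=\Phi(ev)(1)$. Then
\begin{equation}\label{eq:f}
\chi(nl)^{-1}f(\pi(nl)v)=\Phi(ev)(l),\qquad n\in N,\ l\in L.
\end{equation}
Consider the section $(f_\sigma)$ over $\Sigma'$. It vanishes on $\Sigma''$. For a fixed cell $\sigma\subset D$, formula (\ref{eq:f}) shows that $f_{nl\sigma}=0$ unless $l$ lies in a compact set. So there is a finite union $C$ of closed cells of $\Sigma'$ such that the section is supported in $NC$.

The group $N$ acts properly on $\CB$ and is an increasing union of compact open subgroups. Choose one of them, $N_0$, that contains every $n$ with $nC\cap C\neq\emptyset$. The closed sets $nN_0C$, $n\in N/N_0$, are then pairwise disjoint. Put $u_\sigma=f_\sigma$ if $\sigma\subset N_0C$, and $u_\sigma=0$ otherwise. This is again a section over $\Sigma'$. Indeed, if $\sigma\subset\bar\tau$ and $\sigma\subset N_0C$ but $\tau\not\subset N_0C$, then $\tau\not\subset NC$, so $e_\tau f_\sigma=f_\tau=0$.

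By (\ref{eq:glue}) there is $u\in V(\Sigma')$ with $e_\sigma u=u_\sigma$ for all $\sigma\subset\Sigma'$. For such a cell $\sigma$, for $v\in V^{U_\sigma}$ and for $h\in H$, we get
$$\pair{\pi(h)v,u}=\pair{\pi(h)v,u_{h\sigma}}=\begin{cases}f(\pi(h)v)&\text{if }h\sigma\subset N_0C,\\0&\text{otherwise.}\end{cases}$$
This function of $h$ has compact support. If $f(\pi(l)v)\neq0$, then the $n\in N$ with $nl\sigma\subset N_0C$ form a single coset of $N_0$. Writing $\mathrm{d}h=\mathrm{d}n\rd l$ and using (\ref{eq:f}), we find
$$\sL_u(v)=\vol(N_0)\int_L\Phi(ev)=\vol(N_0)\,\ell(ev).$$
By linearity, both conclusions hold for all $v\in V(\Sigma')$. For arbitrary $v\in V$, neither $\pair{\pi(h)v,u}$ nor $\ell(ev)$ changes when $v$ is replaced by $e_{\Sigma'}v$. So $u$ is $H$-compact, and $\sL_u=\vol(N_0)\,\ell\circ e$.
\end{proof}

We now let $t$ vary again, and write $e^{(t)}=e_{\Sigma'_t}-e_{\Sigma''_t}$.

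\begin{proof}[Proof of Theorem \ref{thm:red}]
(1) Here $\Sigma_t''=\emptyset$, so $e^{(t)}$ is the identity on $V_0$ for large $t$. The first assertion follows from Proposition \ref{prop:main}. The space $\Hom_H(\pi,\chi)$ is the full dual of $(V\otimes\chi^{-1})_H$. If it is finite-dimensional, choose $V_0$ mapping onto these coinvariants; this gives the equality. Otherwise its dimension is uncountable, whereas $V$, and hence $\sH_c(\pi,\chi)$, has countable dimension.

(2) Choose $\Sigma=\Sigma'_t$ with $u\in V(\Sigma)$. Then $\sL_u=\sL_u\circ e_\Sigma$, and $m_\Sigma(\sL_u)$ is a finite sum. By Proposition \ref{prop:L2}, the period $\sL_u$ is square-integrable. For square-integrable $\ell$, the same proposition and (\ref{eq:equiv}) give
$$d(\pi)(\sL_u,\ell)=\sum_{\sigma\in H\bs\Sigma}\frac{(-1)^{\dim\sigma}}{\vol(H_\sigma)}\int_H\pair{\ell_{h\sigma},u}\rd h=\sum_{\sigma\subset\Sigma}(-1)^{\dim\sigma}\,\overline{\ell(e_\sigma u)}.$$
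The last series converges absolutely, by the hypothesis on $u$. By (\ref{eq:MS}), its partial sum over a large compact convex complex $C\subset\Sigma$ is $\overline{\ell(e_Cu)}=\overline{\ell(u)}$. This proves the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uni}]
By Proposition \ref{prop:L2}, the map $\ell\mapsto\ell_t=\ell\circ e^{(t)}$ is a self-adjoint idempotent of $\Hom^{(2)}_H(\pi,\chi)$. Applying that proposition to $\CB$, $\Sigma'_t$ and $\Sigma''_t$, we get
$$\|\ell-\ell_t\|^2=(\ell,\ell)-(\ell_t,\ell)=d(\pi)^{-1}\sum_{\sigma\in H\bs(\CB\smallsetminus D_t)}(-1)^{\dim\sigma}\frac{\|\ell_\sigma\|^2}{\vol(H_\sigma)}.$$
This tends to $0$, because $m_\CB(\ell)<\infty$ and the $D_t$ increase to $\CB$. Each $\ell_t$ lies in $\sH_c(\pi,\chi)$, by Proposition \ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
We return to the original group $\FH$. The space $\Hom_H(\pi,\BC)$ is finite-dimensional, by \cite[Theorem 4.5]{de} for symmetric spaces and by \cite[Theorem 5.1.5]{sv} for wavefront varieties of split groups. By Theorem \ref{thm:red}, it remains to check that $\FH$ is reductive. For symmetric spaces this is standard.

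In the wavefront case, every invariant valuation of $\FX$ is by definition the image of an antidominant coweight \cite[\S2.1]{sv}. It is therefore nonpositive on the highest weight vectors in the ring of regular functions. Since $H$ is unimodular, $\FX$ is open and dense in an affine $\FG$-variety. If the boundary were nonempty, one of its components would be the center of an invariant valuation. That valuation would be positive on the highest weight vectors in the ideal of the component, which is impossible. So $\FX$ is affine, and $\FH$ is reductive by Matsushima's criterion.
\end{proof}

\end{document}
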